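\documentclass[a4paper,autoref]{lipics-v2021}\nolinenumbers

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\hideLIPIcs

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cDalg}{\cD_{\mathrm{alg}}}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\alg}{\mbox{\textsc{alg}}}
\newcommand{\maxcov}{\textsc{Max Cover by Unit Disks}\xspace}

\title{On Stable Geometric Coverage via Necklace Splitting}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
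\keywords{Maximum coverage, stable approximation scheme, necklace splitting}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic \maxcov problem, points in the plane are inserted and deleted one at a time, and we must maintain $m$ unit disks that cover almost as many of them as possible. De~Berg and Sadhukhan (2024) proved that a $(1+\eps)$-approximation can be maintained with $O(1/\eps^3)$ changes to the solution per update, and that the same holds for other fat objects of similar size. We give a short, self-contained proof of their theorem. It lists the disks of the current solution and of an optimal solution strip by strip, divides the list into balanced groups with a sliding window, and averages over the groups. The proof also lowers the number of changes to~$O(1/\eps^2)$, for the same class of objects.
\end{abstract}

\section{Introduction}
\subparagraph*{Max Cover by Unit Disks.}
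Given a finite set $P\subset\mathbb{R}^2$ and an integer $m\geq 1$, the \maxcov problem asks for $m$ disks of radius~1 whose union contains as many points of $P$ as possible. Approximation schemes for the static problem were given by De~Berg, Cabello and Har-Peled~\cite{BCH09} for constant~$m$, and by Jin~\etal~\cite{Jin18} for arbitrary~$m$. Chaplick~\etal~\cite{CDRS18} showed that local search is a PTAS for this and many other geometric coverage problems. Recent static results for further types of objects are due to Bhore, Chan and Manurangsi~\cite{BCM26}.

In the dynamic problem we start with $P(0)=\emptyset$, and $P(t)$ arises from $P(t-1)$ by the insertion or deletion of one point. An algorithm maintains a set $\cDalg(t)$ of $m$ unit disks without knowing the future updates. We write $\alg(t)$ for the number of points of $P(t)$ that these disks cover, and $\opt(t)$ for the optimal value. In the terminology of De~Berg, Sadhukhan and Spieksma~\cite{BSS24}, the algorithm is a \emph{$k$-stable $\rho$-approximation algorithm} if
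\[
|\cDalg(t)\,\Delta\,\cDalg(t-1)|\leq k \qquad\mbox{and}\qquad \opt(t)\leq\rho\cdot\alg(t) \qquad\mbox{for all $t\geq 1$}.
\]
The model places no restriction on running time. A \emph{stable approximation scheme (SAS)} achieves $\rho=1+\eps$ for any given $\eps>0$, with a stability parameter $k$ that depends on $\eps$ alone.

The analysis of Chaplick~\etal, together with a general reduction from stability to local search~\cite{BSS23}, yields a SAS with $k=O(1/\eps^4)$. The main theorem of De~Berg and Sadhukhan~\cite{BS24} improves this to $O(1/\eps^3)$, and it extends to fat objects of similar size. (They also show that no SAS exists for unit segments, a separate result that we do not revisit.) The difficulty is to find a small improving swap that respects the budget of $m$ disks, because the current solution and an optimal one may spend their disks in different places. Their proof takes a shifted grid and bounds the number of disks per cell. It then puts the cells in a balanced order, merges them into blocks, and puts the blocks in a second balanced order. Finally it averages over a family of shifted partitions of the blocks, extending each part by neighboring blocks to restore the budget.

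In this paper we replace these steps by one application of necklace splitting with two colors, which has a proof of a few lines. We need no bound on the local density of either solution, and we obtain $k=O(1/\eps^2)$. The reason for the better bound is that the overhead of a swap may be only an $\eps$-fraction of its size. When grid cells are kept intact, the overhead is of the order of the capacity of a cell, which is $\Theta(1/\eps^2)$ disks. We use strips instead, and a strip can be cut anywhere at a cost of $O(1/\eps)$ disks.

The individual tools are known. The update rule and Lemma~\ref{lem:update} come from~\cite{BS24,BSS23}, and shifted strips are due to Hochbaum and Maass~\cite{HM85}. Lemma~\ref{lem:necklace} is a version of the easy two-color case of the necklace theorem of Goldberg and West~\cite{GW85} and Alon~\cite{Alon87}; the sliding-window argument is standard, see for example~\cite{Asada18}. Summing over swaps that have been enlarged along their boundaries is the method of Mustafa and Ray~\cite{MR10} and Chan and Har-Peled~\cite{CH12}. Chaplick~\etal~\cite{CDRS18} adapted it to maximum coverage by making the swaps roughly balanced and then cutting them down to feasible ones. Our contribution is the observation that necklace splitting along strips gives exactly balanced swaps whose boundaries are cheap to repair.

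\section{A Simple Stable Approximation Scheme for \maxcov}
Fix $0<\eps\leq 1$ and define
\[
h:=\lceil 8/\eps\rceil \qquad\mbox{and}\qquad g:=4h^2 .
\]
These will be the height of a strip and the maximum number of disks that a group takes from each solution. For a set $\cD$ of disks, let $f(\cD)$ be the number of points of the current point set $P$ that $\cD$ covers. A \emph{valid swap} replaces a set $\cA$ of $m$ unit disks by a set $\cA'$ of $m$ unit disks such that
\[
f(\cA')>f(\cA) \qquad\mbox{and}\qquad |\cA'\setminus\cA|\leq 2g .
\]
Since the two sets have equal size, a valid swap satisfies $|\cA\,\Delta\,\cA'|\leq 4g$.

\subparagraph{The algorithm.}
As in~\cite{BS24}, we respond to an update with a single swap, and only if the approximation guarantee has been violated.

\begin{algorithm}[H]
\caption{\textsc{Update}($t$)}
\begin{algorithmic}[1]
\State $\cA\gets\cDalg(t-1)$ \hfill $\rhd$ $f$ refers to the updated point set $P(t)$
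\If{$\opt(t)>(1+\eps)\cdot f(\cA)$}
   \State apply a valid swap to $\cA$ \label{step:swap}
\EndIf
\State $\cDalg(t)\gets\cA$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:update}
If the swap in Step~\ref{step:swap} always exists, then $\opt(t)\leq(1+\eps)\cdot\alg(t)$ for all~$t$.
\end{lemma}
\begin{proof}
The inequality holds for $t=0$ and after every update without a swap. An insertion followed by a swap raises $\opt$ by at most~1 and $\alg$ by at least~1. A deletion followed by a swap does not raise $\opt$ and does not lower $\alg$. Both preserve the inequality.
\end{proof}

\subparagraph{Proof overview.}
It remains to solve a static problem. Let $\cA$ be the current solution, let $\cB$ be an optimal solution, and suppose that $f(\cB)>(1+\eps)\cdot f(\cA)$. We must find a valid swap for~$\cA$. If $m\leq g$ then we can take $\cA'=\cB$, so we assume that $m>g$.

We will divide the disks into small groups, each with equally many disks from $\cA$ and from~$\cB$. Exchanging the two kinds of disks within one group may uncover points that both solutions cover, so we add a \emph{patch} of extra disks that covers these points. The patches of all groups together use at most $\eps m$ disks, while the exchanges together gain more than $\eps\cdot f(\cA)$ points. Hence some patched exchange increases the number of covered points per disk, and discarding the least useful disks turns it into a valid swap.

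\subparagraph{The shifted strips.}
The horizontal lines $y=s+jh$, for $j\in\mathbb{Z}$, divide the plane into half-open strips of height~$h$. Call a disk of $\cA$ a \emph{boundary disk} if its center is within distance~2 of one of the lines. When $s$ is chosen uniformly from $[0,h)$, each disk of $\cA$ is a boundary disk with probability~$4/h$. We can therefore fix $s$ such that there are at most $4m/h$ boundary disks.

List the $2m$ disks of $\cA$ and $\cB$ according to their centers: strip by strip, and within a strip by $x$-coordinate, breaking ties arbitrarily. Color the disks of $\cA$ red and those of $\cB$ blue; a disk that belongs to both is listed once in each color. Joining the last entry to the first turns the list into a \emph{necklace}, that is, a cyclic sequence of beads.

\subparagraph{Groups and patches.}
Given a partition of a necklace into groups, we call a bead an \emph{end} if at least one of its two neighbors is in a different group.

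\begin{lemma}\label{lem:necklace}
A necklace with $n\geq 1$ red beads and $n$ blue beads can be partitioned into $\lceil n/g\rceil$ groups, with at most $4\lceil n/g\rceil$ ends in total, such that every group has equally many red and blue beads, and at most $g$ of each.
\end{lemma}
\begin{proof}
If $n\leq g$, use one group. Otherwise consider the $2n$ arcs of $2g$ consecutive beads. On average they contain $g$ red beads, and sliding an arc by one position changes its number of red beads by at most~1. So some arc has exactly $g$ beads of each color. Make this arc a group, remove it, close the gap, and partition the remaining necklace by induction. Putting the arc back creates at most four new ends, namely its first and last bead and the two beads next to it.
\end{proof}

We apply the lemma to our necklace and obtain $q:=\lceil m/g\rceil\leq 2m/g$ groups. Let $\cA_i$ and $\cB_i$ be the sets of red and blue disks in group~$i$, so that $|\cA_i|=|\cB_i|\leq g$. Let $Q_i$ be the set of points of $P$ that are covered both by $\cA_i$ and by $\cB\setminus\cB_i$. The \emph{patch} $\cX_i$ is a smallest set of unit disks, placed anywhere in the plane, that covers~$Q_i$.

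\begin{lemma}\label{lem:patch}
We have $|\cX_i|\leq g$ for every $i$, and $\sum_{i=1}^q|\cX_i|\leq\eps m$.
\end{lemma}
\begin{proof}
The first bound holds because $\cA_i$ covers $Q_i$.

For an end $E$, let $R(E)$ be the part of the strip containing the center of $E$ that lies within horizontal distance~1 of this center. This is a $2\times h$ rectangle, so it can be covered by $2h$ unit squares and hence by $2h$ unit disks. We claim that $Q_i$ is covered by the boundary disks in $\cA_i$ together with the rectangles $R(E)$ of the ends $E$ in group~$i$.

Indeed, let $p\in Q_i$, say $p\in D\cap D'$ with $D\in\cA_i$ and $D'\in\cB\setminus\cB_i$, and suppose that $D$ is not a boundary disk. Both $p$ and the center of $D'$ are within distance~2 of the center of~$D$, so all three points lie in one strip. Walk from $D$ to $D'$ through the sorted list of this strip. The walk starts in group~$i$ and finishes outside it, so it visits an end $E$ in group~$i$. The $x$-coordinate of the center of $E$ lies between those of the centers of $D$ and~$D'$, which both differ by at most~1 from that of~$p$. Thus $p\in R(E)$, as claimed.

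There are at most $4m/h$ boundary disks and at most $4q\leq 8m/g$ ends, and each belongs to one group. Hence
\begin{equation}\label{eq:patch}
\sum_{i=1}^q|\cX_i| \;\leq\; \frac{4m}{h}+2h\cdot\frac{8m}{g} \;=\; \frac{8m}{h} \;\leq\; \eps m,
\end{equation}
which is the second bound.
\end{proof}

\subparagraph{Finding a valid swap.}
We now average over the groups.

\begin{lemma}\label{lem:swap}
If $f(\cB)>(1+\eps)\cdot f(\cA)$, then there is a valid swap for $\cA$.
\end{lemma}
\begin{proof}
For $1\leq i\leq q$, define the \emph{candidate}
\[
\cS_i:=(\cA\setminus\cA_i)\cup\cB_i\cup\cX_i .
\]
It has at most $m+|\cX_i|$ disks, of which at most $|\cB_i|+|\cX_i|\leq 2g$ are not in~$\cA$. Consider the points that the candidates gain or lose compared to~$\cA$.
\begin{itemize}
\item A point covered by $\cB$ but not by $\cA$ is gained by at least one candidate, since it is covered by some~$\cB_i$.
\item A point covered by $\cA$ but not by $\cB$ is lost by at most one candidate, since each disk of $\cA$ is missing from at most one candidate.
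\item A point covered by both $\cA$ and $\cB$ is never lost. Indeed, if neither $\cA\setminus\cA_i$ nor $\cB_i$ covers it, then it lies in $Q_i$ and so $\cX_i$ covers it.
\end{itemize}
Summing over the points and using Lemma~\ref{lem:patch}, we get
\[
\sum_{i=1}^q\bigl(f(\cS_i)-f(\cA)\bigr) \;\geq\; f(\cB)-f(\cA) \;>\; \eps\cdot f(\cA) \;\geq\; \sum_{i=1}^q\frac{|\cX_i|}{m}\cdot f(\cA).
\]
Hence there is an index $i$ with
\[
f(\cS_i) \;>\; \frac{m+|\cX_i|}{m}\cdot f(\cA).
\]
Assign each point covered by $\cS_i$ to one disk of $\cS_i$ that contains it, and let $\cA'$ consist of the $m$ disks that receive the most points. (If $|\cS_i|<m$, which can happen when disks coincide, take all of $\cS_i$ and fill up with disks from~$\cA$.) Then $f(\cA')\geq\frac{m}{m+|\cX_i|}\cdot f(\cS_i)>f(\cA)$ and $|\cA'\setminus\cA|\leq 2g$, so the swap is valid.
\end{proof}

An update changes at most $4g=16h^2$ disks, so Lemmas~\ref{lem:update} and~\ref{lem:swap} give the main result.

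\begin{theorem}\label{thm:main}
For every $m\geq 1$ and $0<\eps\leq 1$, dynamic \maxcov has a $16\lceil 8/\eps\rceil^2$-stable $(1+\eps)$-approximation algorithm under insertions and deletions. In particular, it admits a SAS with stability parameter~$O(1/\eps^2)$.
\end{theorem}

The proof also applies to the general families considered in~\cite{BS24}, which include, after scaling, the rotated and translated copies of a fixed square or ellipse. In \textsc{Max Cover by}~$\cF$, the $m$ covering objects are taken from a family $\cF$ of subsets of the plane.

\begin{corollary}
Suppose that all objects in $\cF$ have diameter at most~1, and that $c$ objects from $\cF$ suffice to cover any unit square, for some integer~$c$. Then dynamic \textsc{Max Cover by}~$\cF$ has a SAS with stability parameter $16c\lceil 8/\eps\rceil^2$.
\end{corollary}
\begin{proof}
Choose any point of each object as its center, and let the patches consist of objects from~$\cF$. We used two facts about unit disks. The first is that every point of a disk is within distance~1 of its center, and this holds for the objects in $\cF$ as well. The second is that a rectangle $R(E)$ can be covered by $2h$ disks, and this number now becomes~$2ch$. If we set $g:=4ch^2$, then the factor $c$ cancels in~(\ref{eq:patch}) and the rest of the proof is unchanged.
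\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon87}
N.~Alon.
Splitting necklaces.
\emph{Advances in Mathematics}, 63(3):247--253, 1987.

\bibitem{Asada18}
M.~Asada, F.~Frick, V.~Pisharody, M.~Polevy, D.~Stoner, L.~H.~Tsang, and Z.~Wellner.
Fair division and generalizations of Sperner- and KKM-type results.
arXiv:1701.04955, 2017.

\bibitem{BCH09}
M.~de~Berg, S.~Cabello, and S.~Har-Peled.
Covering many or few points with unit disks.
\emph{Theory of Computing Systems}, 45(3):446--469, 2009.

\bibitem{BS24}
M.~de~Berg and A.~Sadhukhan.
On stable approximation algorithms for geometric coverage problems.
arXiv:2412.13357, 2024.

\bibitem{BSS23}
M.~de~Berg, A.~Sadhukhan, and F.~Spieksma.
Stable approximation algorithms for dominating set and independent set.
In \emph{Proc.\ APPROX/RANDOM}, 2023. arXiv:2412.13358.

\bibitem{BSS24}
M.~de~Berg, A.~Sadhukhan, and F.~Spieksma.
Stable approximation algorithms for the dynamic broadcast range-assignment problem.
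\emph{SIAM Journal on Discrete Mathematics}, 38, 2024. arXiv:2112.05426.

\bibitem{BCM26}
S.~Bhore, T.~M.~Chan, and P.~Manurangsi.
Approximation algorithms for geometric maximum coverage.
arXiv:2607.29160, 2026.

\bibitem{CH12}
T.~M.~Chan and S.~Har-Peled.
Approximation algorithms for maximum independent set of pseudo-disks.
\emph{Discrete \& Computational Geometry}, 48(2):373--392, 2012.

\bibitem{CDRS18}
S.~Chaplick, M.~De, A.~Ravsky, and J.~Spoerhase.
Approximation schemes for geometric coverage problems.
In \emph{Proc.\ ESA}, volume 112 of LIPIcs, article~17, 2018. arXiv:1607.06665.

\bibitem{GW85}
C.~H.~Goldberg and D.~B.~West.
Bisection of circle colorings.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 6(1):93--106, 1985.

\bibitem{HM85}
D.~S.~Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{Journal of the ACM}, 32(1):130--136, 1985.

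\bibitem{Jin18}
K.~Jin, J.~Li, H.~Wang, B.~Zhang, and N.~Zhang.
Near-linear time approximation schemes for geometric maximum coverage.
\emph{Theoretical Computer Science}, 725:64--78, 2018.

\bibitem{MR10}
N.~H.~Mustafa and S.~Ray.
Improved results on geometric hitting set problems.
\emph{Discrete \& Computational Geometry}, 44(4):883--895, 2010.

\end{thebibliography}
\end{document}
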